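# Scaling Laws for Networks That Sort Almost All Inputs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that a comparator network on $n$ wires may fail on a vanishing fraction of the $n!$ input orders. We ask how its depth and size must grow with $n$. In 1990 Leighton and Plaxton showed that depth about $7.44\log n$ and size about $3.72\,n\log n$ suffice. To our knowledge these constants have not been improved since.

A comparator acts on two independent, identically distributed keys exactly as the polar transform acts on an erasure channel. We exploit this by adapting the test-function method that Hassani, Alishahi and Urbanke developed for the speed of polarization. A weighted form of their polar operator controls the wires on which sorting is slowest.

Our main result is a network that sorts all but a superpolynomially small fraction of its inputs, and that has depth $(\frac{11}{3}+o(1))\log n$ and size $(\frac{\ln 2}{2\ln 2-1}+o(1))\,n\log n\approx1.794\,n\log n$. Both constants are less than half of the earlier ones. For the task of bringing every key within $n^{1-\beta}$ of its place, with $\beta\le\frac12$, we show that the optimal depth lies between $3.4\,\beta\log n$ and $(\frac{11}{3}\beta+o(1))\log n$.

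## I. Introduction

A comparator network is judged by its depth, its size, and the fraction of inputs on which it fails. As a first option, we can insist that it never fails. Batcher's networks [1] then have depth $O(\log^2 n)$, where $\log$ denotes the base-2 logarithm. Those of Ajtai, Komlós and Szemerédi [2] have depth $O(\log n)$, but with a very large constant; Chvátal's version [3] has depth at most $1830\log n$ for large $n$.

A second option is to tolerate a vanishing fraction of failures. By permuting the input at random, this is the same as asking for a random network that sorts each fixed input with high probability. Leighton and Plaxton [4] gave such a network of depth about $7.44\log n$, and hence of size about $3.72\,n\log n$. Their bound is still the one in use (see, e.g., [5]). Goodrich [6] gave a different and simple construction of size $O(n\log n)$.

For comparison, Kahale *et al.* [7] proved that a sorting network needs $(1.12-o(1))\,n\log n$ comparators, and they extended this bound to networks that sort only approximately and only a fraction of the inputs. For networks that never fail, they also proved the depth lower bound $(3.27-o(1))\log n$.

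The purpose of this paper is to lower the constants $7.44$ and $3.72$ to $11/3$ and $1.795$, in a single network (Theorem 6).

We build on two works. The butterfly, its analysis through the maps $z^2$ and $2z-z^2$, and the use of moments of lengths measured in log-odds are due to Leighton and Plaxton [4]. From the study of polar codes by Hassani, Alishahi and Urbanke [8] we take three ideas: bounding a decay rate by applying an operator to a test function, the reverse process together with its exponent $1-\frac1{2\ln2}$, and the use of concavity to compare a general step with the erasure step. The new ingredients are a weighted operator, a way of rescuing slow wires while the butterfly is still running, and a way of restarting the butterfly at negligible cost.

### A. Preliminaries

A *comparator* receives two keys and returns their minimum and their maximum. A *layer* is a set of comparators on disjoint wires. The *depth* of a network is its number of layers and the *size* is its number of comparators. Fixed permutations of the wires, including the order in which the outputs are read, are free. A *random network* is a distribution over networks that does not depend on the input.

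We identify the keys with their ranks $1,\dots,n$. An array is *$W$-sorted* if, for every $i$, the key in position $i$ differs from $i$ by at most $W$.

The letter $C$ denotes absolute constants that may change from line to line. Throughout,
$$u(z)=z(1-z),\qquad s=\tfrac38,\qquad h=1-\frac1{2\ln 2}\approx0.2787 .$$
We write $\operatorname{logit}z=\ln\frac z{1-z}$. The *logit length* of an interval $I\subset(0,1)$ is $\ell(I)=\int_I dz/u(z)$.

### B. Comparator Transform

Fix a threshold, and call a key *small* if it does not exceed the threshold. Suppose that two independent keys are each small with probability $z$. Their minimum and their maximum are then small with probabilities
$$t_0(z)=2z-z^2\qquad\text{and}\qquad t_1(z)=z^2 .$$
These are the erasure probabilities of the two channels that Arıkan's transform [9] produces from an erasure channel.

### C. Butterfly Process

The *butterfly* of depth $T$ has $2^T$ wires, all of which start with the empty label. In each layer, wires with equal labels are compared in pairs. The minimum appends $0$ to its label and the maximum appends $1$.

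Wires with equal labels depend on disjoint sets of inputs. Hence, if the inputs are independent and each is small with probability $z$, a wire with label $\omega=(b_1,\dots,b_t)$ is small with probability
$$\phi_\omega(z)=t_{b_t}\circ\cdots\circ t_{b_1}(z).$$
Let $\psi_\omega=\phi_\omega^{-1}$. We write $\phi_t$ and $\psi_t$ when $\omega$ is uniform in $\{0,1\}^t$. Since $t_0(z)+t_1(z)=2z$, we have $\mathbb E\,\phi_t(z)=z$.

The *reverse process* applies, at each step, one of the maps $x\mapsto\sqrt x$ and $x\mapsto1-\sqrt{1-x}$, chosen by a fair coin. We denote its $t$-step map by $\bar\psi_t$. For each fixed $t$, the maps $\bar\psi_t$ and $\psi_t$ have the same law.

## II. Problem Formulation

Feed the butterfly with independent keys that are uniform on $[0,1]$. A wire with label $\omega$ then carries a key in $\psi_\omega([\delta,1-\delta])$ with probability $1-2\delta$. The length of this interval measures what remains unknown about the wire.

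**Question 1.** How fast do these intervals shrink, and how many labels lag behind?

Other networks may compare dependent keys, or keys with different laws.

**Question 2.** Can any network reduce the uncertainty much faster than the butterfly?

A butterfly has at most $\log n$ layers, and some of its wires make almost no progress. Sorting requires every wire to finish.

**Question 3.** Can the speed of the butterfly be kept up, on all wires, until the keys are exactly sorted?

Section III explains informally which constants to expect. Section IV gives the proofs.

## III. Heuristic Derivation for the Butterfly

This section is only a guide, and no proof depends on it.

By [8], the interval of a typical label of length $t$ has length about $2^{-ht}$. One bit of accuracy therefore costs $1/h$ layers of $n/2$ comparators each. This suggests the size $\frac1{2h}n\log n\approx1.794\,n\log n$.

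The depth is governed by the slow wires. Suppose that we want all intervals to have length $2^{-L}$ after $T$ layers. A slow wire can be compared with a *pivot*, that is, a wire whose key lies near the middle of the slow wire's interval. Both outputs then have intervals about half as long. So a wire whose interval has length $2^{j-L}$, with $j$ layers left, can still finish in time by repeated halving. This uses up about $2^j$ other wires.

Let $w_t$ be the interval length of a random label, and suppose that $\mathbb E\,w_t^{1+s}\lesssim2^{-st}$. By Markov's inequality, the fraction of wires used up by rescues that start at time $t=T-j$ is at most about
$$2^j\cdot2^{-st}\cdot2^{-(1+s)(j-L)}=2^{(1+s)L-sT}.$$
This is small once $T$ exceeds $(1+1/s)L$. For $s=3/8$ we get $11/3$ layers per bit.

## IV. Analytical Approach: from Bounds for the Butterfly to Bounds for Sorting Networks

We first bound the speed at which the intervals contract. We then derive lower and upper bounds for networks.

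### A. Speed of Contraction for the Butterfly

#### 1) The Weighted Polar Operator

The polar operator of [8] averages a function over $t_0$ and $t_1$. We weight each branch by its derivative to the power $-s$:
$$(\mathcal Tf)(z)=\tfrac12\Big[(2z)^{-s}f(z^2)+(2-2z)^{-s}f(2z-z^2)\Big].$$
By the chain rule,
$$(\mathcal T^tf)(z)=\mathbb E\big[\phi_t'(z)^{-s}f(\phi_t(z))\big].\tag{1}$$

**Lemma 1.** The test function $f=u-\frac25u^{5/4}$ satisfies $u/2\le f\le u$ and $\mathcal Tf\le2^{-s}f$ on $(0,1)$.

The proof is in Appendix A. We now turn this inequality into a bound on lengths.

**Lemma 2.** For every compact interval $I\subset(0,1)$ there is a constant $C_I$ such that
$$\mathbb E\,\ell(\psi_t(I))^{1+s}\le C_I2^{-st}\qquad\text{for all }t .$$

*Proof.* Let $D(x)=\psi_t'(x)u(x)/u(\psi_t(x))$ be the derivative of $\psi_t$ in logit coordinates. By Hölder's inequality,
$$\ell(\psi_t(I))^{1+s}\le\ell(I)^s\int_ID(x)^{1+s}\frac{dx}{u(x)} .$$
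Substitute $x=\phi_t(z)$. Then $D\,dx/u(x)=dz/u(z)$ and $D\le1/(u(z)\phi_t'(z))$. Since $f$ is bounded away from zero on $I$, the right side is at most
$$C_I\int_0^1\phi_t'(z)^{-s}f(\phi_t(z))\,u(z)^{-1-s}\,dz .$$
By (1) and Lemma 1, the expectation of this is at most $C_I2^{-st}\int_0^1u(z)^{-s}dz$. The last integral is finite. ∎

#### 2) The Reverse Process

The next lemma is a form of the computation of the exponent $h$ in [8]. We prove the version that we need.

**Lemma 3.** For every compact interval $I\subset(0,1)$ of positive length, $\frac1t\log\ell(\bar\psi_t(I))\to-h$ almost surely.

*Proof.* In logit coordinates, the two reverse maps have derivatives
$$\frac{1+\sqrt x}2\qquad\text{and}\qquad\frac{1+\sqrt{1-x}}2.\tag{2}$$
Their logarithms are bounded Lipschitz functions of $\operatorname{logit}x$. Let $D_t(x)$ be the derivative of $\bar\psi_t$ in these coordinates. It is a product of $t$ factors of the form (2).

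The uniform measure is invariant for the reverse process, because $t_0(x)+t_1(x)=2x$. By Birkhoff's theorem, $\frac1t\log D_t(x)$ converges for almost every $x$ and almost every coin sequence. The limit has mean $\int_0^1\log\frac{1+\sqrt x}2\,dx=-h$.

For $x,x'$ in a compact interval $I'\subset(0,1)$,
$$|\log D_t(x)-\log D_t(x')|\le C\sum_{r\ge0}\ell(\bar\psi_r(I')),$$
and this sum is almost surely finite by Lemma 2. Hence the convergence is uniform on compact intervals, and the limit does not depend on $x$. The limit is then a tail function of the coins, so it equals its mean. Integrating $D_t/u$ over $I$ gives the claim. ∎

To sort, we need intervals that contain their keys with overwhelming probability. Fix $K\ge2$ and put
$$J_\omega=\psi_\omega\big([e^{-K},1-e^{-K}]\big).$$
We write $J_t$ when $\omega$ is uniform of length $t$.

**Lemma 4.** The following hold.

(a) $\mathbb E\min\{\ell(J_t),1\}^{1+s}\le CK2^{-st}$.

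(b) $\Pr\big(J_t\not\subset[\zeta,1-\zeta]\big)\le K2^{-st}+C\zeta$ for $0<\zeta<\frac12$.

(c) Fix $\epsilon>0$, and let $L\to\infty$ with $\log K=o(L)$. If $t=\lceil(1+\epsilon)L/h\rceil$, then $\Pr\big(\ell(J_t)>2^{-(1+\epsilon/2)L}\big)\to0$.

*Proof.* We run the reverse process on the interval $[e^{-K},1-e^{-K}]$. Let $y=\operatorname{logit}x$, and let $y'$ be its value after one step.

By (2), both maps are 1-Lipschitz in $y$, and they send $0$ to $\pm0.881\ldots$. Hence $|y'|\le|y|+1$ always. Moreover,
$$\operatorname{logit}\sqrt x=\frac y2+\frac12\ln\frac{1+\sqrt x}{1-\sqrt x},$$
so for $x\le\frac12$ this branch gives $|y'|\le|y|/2+1$. For $x\ge\frac12$ the other branch does the same, by symmetry. Therefore $\mathbb E|y'|\le\frac34|y|+1$.

Let $V$ be the sum of $|y|$ over the two endpoints of the current interval, and let $\tau$ be the first time at which $V<200$. Initially $V\le2K$. While $V\ge200$, the conditional mean of its next value is at most $0.76V$. Thus
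$$\Pr(\tau>t)\le K(0.76)^t,\qquad\text{and}\qquad0.76<2^{-s}.\tag{3}$$
At time $\tau$ the interval lies in $I_0=\{x:|\operatorname{logit}x|\le200\}$.

For (a), the Markov property and Lemma 2 bound the expectation by
$$\Pr(\tau>t)+C\sum_{r\le t}\Pr(\tau=r)2^{-s(t-r)}\le CK2^{-st}.$$

For (b), let $x_0=\min I_0$. For every $r$,
$$\Pr(\psi_r(x_0)<\zeta)=\Pr(\phi_r(\zeta)>x_0)\le\zeta/x_0 .$$
The upper endpoint is symmetric. Combine this with (3) and the Markov property.

For (c), by (3) we have $\tau\le\epsilon L/(4h)$ with probability tending to one. At least $(1+3\epsilon/4)L/h$ steps then remain, and we apply Lemma 3 to $I_0$. ∎

### B. Bounds on the Scaling Behavior of Comparator Networks

#### 1) Lower Bounds

We now address Question 2.

**Theorem 5.** Fix $0<\beta\le\frac12$. Suppose that, on a uniformly random input, the output of a network is $n^{1-\beta}$-sorted with probability at least $1-1/n$. For large $n$, its depth is at least $3.4\,\beta\log n$.

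The argument follows the concavity comparison of [8], with Harris' inequality in place of the extremes of information combining. Boppana [10] used a related potential to bound amplification by read-once formulas.

*Proof.* Let $\alpha=0.707$ and $\lambda=2^{-0.2935}$. Feed the network with independent keys that are uniform on $[0,1]$. Let $z_{i,t}(p)$ be the probability that wire $i$ carries a key at most $p$ after $t$ layers, and put
$$\Psi_t=\frac1n\sum_i\int_0^1u(z_{i,t}(p))^\alpha\,dp .$$

Fix $p$, and consider a comparator whose inputs are small with probabilities $x$ and $y$. Both events are increasing functions of the independent indicators that the input keys are small. Harris' inequality [11] states that such events are nonnegatively correlated. So the outputs are small with probabilities $c$ and $x+y-c$, where $xy\le c\le\min\{x,y\}$. By the concavity of $u^\alpha$ and Lemma 9 in Appendix B,
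$$u(c)^\alpha+u(x+y-c)^\alpha\ge u(xy)^\alpha+u(x+y-xy)^\alpha\ge\lambda\big(u(x)^\alpha+u(y)^\alpha\big).$$
Hence $\Psi_t\ge\lambda^t\Psi_0$, where $\Psi_0$ is a positive constant.

Let $d$ be the depth. By Hoeffding's inequality and a union bound, with probability $1-O(1/n)$ the key of rank $r$ lies within $O(\sqrt{\ln n/n})$ of $r/n$ for every $r$. Therefore $u(z_{i,d}(p))=O(1/n)$ unless $|p-i/n|\le n^{-\beta}+O(\sqrt{\ln n/n})$. Since $\alpha>\frac12\ge\beta$, we get $\Psi_d\le n^{-\beta+o(1)}$. Thus $d\ge(\beta-o(1))\log n/0.2935$, and $1/0.2935>3.4$. ∎

#### 2) Upper Bounds

The next theorem answers Question 3 and is our main result.

**Theorem 6.** For all large $n$ there is a random network on $n$ wires with
$$\text{depth}\le\Big(\frac{11}3+o(1)\Big)\log n,\qquad\text{size}\le\Big(\frac{\ln2}{2\ln2-1}+o(1)\Big)n\log n,$$
that sorts each fixed input with probability at least $1-\varepsilon_n$, where $\varepsilon_n=\exp\big(-2^{(\log n)^{1/4}}\big)$.

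For fixed $\beta\in(0,1)$, an $n^{1-\beta}$-sorted output is obtained with the same probability and with both bounds multiplied by $\beta$.

We make three remarks before the proof.

(i) The depth and size bounds hold for every outcome of the randomness. By averaging, some fixed network meets them and sorts all but a fraction $\varepsilon_n=n^{-\omega(1)}$ of the permutations.

(ii) For $\beta\le\frac12$, Theorem 5 shows that the depth is within a factor $1.08$ of optimal.

(iii) The construction uses neither expanders nor the network of [2].

The network works in rounds. Let
$$L=\lceil(\log n)^{1/3}\rceil,\qquad K=2^{1+(\log n)^{1/4}},\qquad T=\Big\lceil\tfrac{11}3L+\tfrac83\log(KL^2)\Big\rceil .$$
Then $\log K=o(L)$ and $T=(\frac{11}3+o(1))L$.

**Lemma 7 (One round).** Let $W$ be a power of two with $2^{11L}\le W\le2n$. There is a random network that turns each $W$-sorted array into a $CL2^{-L}W$-sorted array, except with probability $n^Ce^{-K}$. Its depth is $T+O(\log^2L)$ and its size is at most $(\frac1{2h}+o(1))\,L\,(n+CLW)$. The $o(1)$ term is uniform in $W$.

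*Proof of Theorem 6.* Every array is $W$-sorted when $W$ is the power of two in $[n,2n)$. Apply Lemma 7 repeatedly with fresh randomness, rounding $W$ up to a power of two after each round, until $W<2^{11L}$. Each round lowers $\log W$ by $L-O(\log L)$, so there are at most $(1+o(1))\log n/L$ rounds. Lemma 10(b) in Appendix B then completes the sort in $O(L^2)=o(\log n)$ layers. This gives the depth bound.

The first round has size $O(L^2n)=o(n\log n)$. In every later round $LW=o(n)$. Since $\frac1{2h}=\frac{\ln2}{2\ln2-1}$, the size bound follows. The total failure probability is at most $n^Ce^{-K}\le\varepsilon_n$.

For the last statement, stop as soon as $W\le n^{1-\beta}$. ∎

*Proof of Lemma 7.* Put
$$m=8W,\qquad S=2^L,\qquad g=m/S\ge2^{10L},\qquad\zeta=2^{-2L},\qquad\eta=\zeta^2 .$$

We extend the array to all of $\mathbb Z$ by placing a dummy key $i$ in each position $i\notin[1,n]$. The extended array is $W$-sorted. Whether a wire carries a low dummy, a real key or a high dummy is determined by the network alone. So a comparator that receives a dummy can be replaced by fixed wiring, and a network on the extended array induces one on the real keys.

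*Step 1: Forming cells with a known distribution.* We know nothing about the arrangement of the keys at distances below $W$. This step removes the dependence on that arrangement.

Cut $\mathbb Z$ into the segments $(iS,(i+1)S]$. Color the positions of each segment with $0,\dots,S-1$, using independent uniform permutations. For $a\in\mathbb Z$, the *block* $B_a$ consists of the positions of color $a\bmod S$ in $(ag,ag+m]$. The blocks partition $\mathbb Z$, and each has $g$ wires.

Let $k$ be the power of two in $[16L,32L)$. Divide each block uniformly at random into groups of $2k$ wires, and sort each group with Batcher's network. This takes $O(\log^2L)$ layers. The *cell* $a$ consists of the top $k$ outputs of every group of $B_a$ and the bottom $k$ outputs of every group of $B_{a+S}$. It has $g$ wires, and its keys lie in $[ag-m,ag+3m]$.

Let $G(p)=\frac1{2k}\mathbb E\,(\mathrm{Bin}(2k,p)-k)_+$, and define
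$$F(x)=G(x)\ \text{ on }[0,1],\qquad F(x)=1-G(2-x)\ \text{ on }[1,2].$$
Set $F=0$ to the left of $0$ and $F=1$ to the right of $2$. The function $G$ is convex and strictly increasing, with $G(0)=0$ and $G(1)=\frac12$. Hence $G'(p)\ge G(p)/p\ge G(p)$, and so
$$F'\ge F(1-F)\quad\text{on }(0,2).\tag{4}$$

**Lemma 8.** Fix integers $a$ and $\theta$. Except with probability $Ce^{-K}$, the fraction of the keys of cell $a$ that are at most $\theta$ is within $\eta$ of $F((\theta-ag)/m)$.

The proof is in Appendix A.

*Step 2: Assigning intervals to labels.* Order the wires of each cell uniformly at random, and feed them to $g/2^T$ butterflies of depth $T$. To a label $\omega$ in cell $a$ we assign an interval as follows. If $J_\omega=[q_-,q_+]\subset[\zeta,1-\zeta]$, we take
$$\big[\,ag+mF^{-1}(q_--\eta),\ \ ag+mF^{-1}(q_++\eta)+1\,\big].\tag{5}$$
Otherwise we take $[ag-m,ag+3m]$. Write the length of the interval as $mw_\omega$.

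We claim that a given wire with label $\omega$ carries a key in its interval, except with probability $Ce^{-K}$. Only (5) needs an argument. Let $\theta$ be the integer part of its left endpoint. By Lemma 8, we may assume that a fraction at most $q_-$ of the keys of the cell are at most $\theta$. If the $2^T$ inputs of the butterfly were drawn from the cell with replacement, the wire would carry such a key with probability at most $\phi_\omega(q_-)=e^{-K}$. Drawing without replacement amounts to conditioning on distinct draws. This event has probability at least $1-4^T/g\ge\frac12$, so the bound at most doubles. The right endpoint is handled in the same way, with $\theta=\lceil ag+mF^{-1}(q_++\eta)\rceil$.

We always have $w_\omega\le4$. In the case (5), inequality (4) gives $w_\omega\le\ell(J_\omega)+C\zeta$. Write $w_t$ for $w_\omega$ with $\omega$ uniform of length $t$. Since $\zeta\le2^{-sT}$, Lemma 4(a) and (b) give
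$$\mathbb E\,w_t^{1+s}\le CK2^{-st},\qquad0\le t\le T.\tag{6}$$
For fixed $\epsilon>0$ and $t_*=\lceil(1+\epsilon)L/h\rceil$, Lemma 4(b) and (c) give
$$\Pr(w_{t_*}>2^{-L})=o(1).\tag{7}$$

*Step 3: The schedule.* We do not run the butterflies in full. At each time a wire is *running*, *resting* or *splitting*, and it has an interval. Initially all wires are running. The schedule is the same in every cell, and the intervals in cell $a$ are those of cell $0$ shifted by $ag$.

At time $t=0,\dots,T-1$, with $j=T-t$ layers left, we do the following.

1. The wires of each running label whose interval has length at most $g$ become resting.
2. The wires of a remaining running label $\omega$ become splitting if the interval of $\omega0$ or of $\omega1$ is longer than $2^{j-1}g$.
3. In each cell we choose as many *pivots* as there are splitting wires. We take resting wires first and then whole running labels. Each splitting wire is compared with a pivot, as described in Step 4. Both outputs are splitting from then on.
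4. The wires that are still running perform the next layer of their butterflies.

At time $t$, every wire that is running or resting has an interval of length at most $2^jg$. This holds at the start because $4m\le2^Tg$, and rule 2 maintains it. A running wire carries the same key as in the full butterfly, so Step 2 applies to it.

We check that rule 3 can be carried out. Let $\pi_t$ be the fraction of the wires of a cell that become splitting by rule 2 at time $t$. By (6), Markov's inequality and the choice of $T$,
$$\pi_t\le2\Pr\big(w_{t+1}>2^{j-1-L}\big)\le CK\,2^{-j}\,2^{(1+s)L-sT}\le\frac{C\,2^{-j}}{L^2}.$$
Each layer doubles the number of splitting wires. So their fraction never exceeds
$$\sum_{t<T}\pi_t2^{T-t}\le\frac{CT}{L^2}=O(1/L),\tag{8}$$
and enough pivots are always available. At time $t$ a running label has $g2^{-t}$ wires in each cell. By induction, the numbers of resting and of splitting wires in a cell are multiples of $g2^{-t}$. Hence exactly the required number of pivots can be taken.

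*Step 4: Splitting.* We give each splitting wire at time $t$ an interval of length exactly $2(t+1)2^jg$. When a wire becomes splitting by rule 2, we enlarge its interval to this length.

Match the splitting wires of cell $0$ with the pivots of cell $0$. Consider a matched pair, and let $[A,B]$ be the interval of the splitting wire, with midpoint $M$. The copies of the pivot in the various cells have intervals spaced $g$ apart, each of length at most $2^jg$. So for some integer $r$, the copy in cell $r$ has its interval inside
$$[M-2^jg,\ M+2^jg]\subset[A,B].$$
For every $a$, compare the copy of the splitting wire in cell $a$ with the copy of the pivot in cell $a+r$. Each pivot is used exactly once.

If both inputs lie in their intervals, the outputs lie in the shifts by $ag$ of $[A,M+2^jg]$ and $[M-2^jg,B]$. These intervals have length
$$(t+2)2^jg=2(t+2)2^{j-1}g,$$
which is the length required at time $t+1$.

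*Step 5: Correctness and cost.* Rule 2 applies only when $2^{j-1}g<4m$. So a wire starts splitting with an interval of length $O(Lm)$, and all of its descendants and their pivots have intervals inside that one. It follows that the real keys are affected only by cells within distance $O(Lm)$ of $[1,n]$. There are at most $(n+CLW)/g$ such cells.

By a union bound, except with probability $n^Ce^{-K}$, all running wires of these cells carry keys in their intervals at all times. On this event, at time $T$ every real key lies in a known interval of length at most $2(T+1)g\le CL2^{-L}W$. Lemma 10(a) gives a fixed ordering of the outputs that is $CL2^{-L}W$-sorted.

The depth is $T+O(\log^2L)$. For the size, we count the comparators of one cell.

- Step 1 uses $O(g\log^2L)$ comparators.
- Each comparator of rule 3 creates one new splitting wire, so by (8) there are at most $g$ of them.
- Rule 4 uses at most $gt_*/2$ comparators in the first $t_*$ layers. After that, by (7) and rule 1, only a fraction $o(1)$ of the wires are running. The remaining layers therefore use $o(gL)$ comparators.

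The total is at most $(\frac{1+\epsilon}{2h}+o(1))gL$. The schedule does not depend on $\epsilon$, so we may let $\epsilon\to0$. ∎

## V. Conclusion

We have shown that almost all permutations can be sorted by one network of depth $(\frac{11}3+o(1))\log n$ and size about $1.794\,n\log n$. The size constant comes from the typical rate of polarization of the erasure channel. The depth constant comes from a test function for the weighted polar operator. The results are asymptotic, and we have made no attempt to control the lower-order terms at practical lengths.

We have not determined the optimal constants for exact sorting. Theorem 5 matches our depth to within $8\%$ only while the allowed displacement is at least $\sqrt n$. Below that scale, the value of a key no longer fixes its rank accurately enough, and the argument through Harris' inequality stops. The main open question is whether a lower bound of similar strength per bit holds down to displacement zero.

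Two further questions are natural. One is to find the largest $s$ for which the weighted operator admits a test function as in Lemma 1, since our schedule spends $1+1/s$ layers per bit. The other is to replace the random wiring by an explicit one without changing the constants.

## Appendix A: Proofs

### 1) Proof of Lemma 1

The bounds $u/2\le f\le u$ follow from $u\le\frac14$. By symmetry we may assume $z\le\frac12$. Put $y=1-z$, $u=zy$, and
$$a(x)=x^{5/8}(1+x),\qquad b(x)=x^{7/8}(1+x)^{5/4}.$$
We have $u(z^2)=u\,z(1+z)$ and $u(2z-z^2)=u\,y(1+y)$. Therefore $2^{1+s}\mathcal Tf-2f=u\,\Phi$, where
$$\Phi(z)=a(z)+a(y)-2-\tfrac25u^{1/4}\big(b(z)+b(y)-2\big).$$
We must show that $\Phi\le0$.

*The range $z\le0.02$.* Here $a(y)\le(1-\frac58z)(2-z)\le2-2.2z$. With $v=z^{3/8}$ this gives
$$a(z)+a(y)-2\le z^{1/4}(1.02v-2.2v^2)\le0.119\,z^{1/4}.$$
Also $b(y)\ge b(0.98)>2.307$. So the subtracted term is at least $\frac25(0.98z)^{1/4}\cdot0.307>0.122\,z^{1/4}$.

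*The range $0.02\le z\le\frac12$.* We bound $\Phi''$ from below and evaluate $\Phi$ on a grid. With $R(x)=x^{9/8}(1-x)^{1/4}(1+x)^{5/4}$,
$$\Phi(z)=a(z)+a(y)-2+\tfrac45u^{1/4}-\tfrac25\big(R(z)+R(y)\big).$$

First, $a''(x)=\frac5{64}x^{-11/8}(13x-3)$. Hence $a''(z)\ge1.3-\frac{15}{64}z^{-11/8}$ and $a''(y)\ge0.5$.

Second, $(\frac45u^{1/4})''=-\frac45u^{-7/4}(\frac3{16}-\frac u4)\ge-0.15\,u^{-7/4}$.

Third, let $p=1/x$, $q=1/(1-x)$ and $r=1/(1+x)$. Since $q\ge r$,
$$\frac{R''}R=\tfrac9{64}p^2-\tfrac3{16}q^2+\tfrac5{16}r^2-\tfrac9{16}pq+\tfrac{45}{16}pr-\tfrac58qr\le\tfrac9{64}p^2-\tfrac3{16}q^2+\tfrac94pr .$$
We always have $Rpr\le1$. At $x=y$ we have $q\ge p$, so $R''(y)\le\frac94$. At $x=z$ we have $Rp^2\le1.07z^{-11/8}$, so $R''(z)\le\frac94+0.151z^{-11/8}$.

Adding these estimates,
$$\Phi''(z)\ge-M(z),\qquad M(z)=0.15\,u^{-7/4}+0.3\,z^{-11/8}.$$
The function $M$ decreases on $(0,\frac12]$. So between consecutive grid points $z_i<z_{i+1}$,
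$$\Phi\le\max\{\Phi(z_i),\Phi(z_{i+1})\}+e_i,\qquad e_i=\tfrac18M(z_i)(z_{i+1}-z_i)^2 .$$
Direct evaluation gives the following lower bounds on $-\Phi(z_i)$ and upper bounds on $e_i$, in units of $10^{-5}$.

| $z_i$ | .02 | .03 | .04 | .05 | .06 | .07 | .08 | .09 | .10 | .11 | .12 |
|---|---|---|---|---|---|---|---|---|---|---|---|
| $-\Phi(z_i)$ | 741 | 504 | 349 | 244 | 173 | 125 | 94 | 75 | 64 | 60 | 60 |
| $e_i$ | 265 | 139 | 88 | 63 | 47 | 38 | 31 | 26 | 22 | 19 | 17 |

| $z_i$ | .13 | .15 | .17 | .19 | .22 | .26 | .30 | .35 | .40 | .45 | .50 |
|---|---|---|---|---|---|---|---|---|---|---|---|
| $-\Phi(z_i)$ | 63 | 74 | 88 | 102 | 120 | 134 | 137 | 131 | 120 | 110 | 107 |
| $e_i$ | 59 | 49 | 41 | 78 | 114 | 93 | 122 | 103 | 91 | 83 | – |

Each $e_i$ is smaller than both $-\Phi(z_i)$ and $-\Phi(z_{i+1})$. Hence $\Phi<0$ on this range as well. ∎

### 2) Proof of Lemma 8

Call a key small if it is at most $\theta$, and let $x=(\theta-ag)/m$. Let $P_1$ and $P_2$ be the fractions of small keys among all positions of $(ag,ag+m]$ and of $(ag+m,ag+2m]$. Put
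$$H(p_1,p_2)=G(p_1)+p_2-G(p_2).$$
This function is 1-Lipschitz in each variable. We also have the identity $G(p)-G(1-p)=p-\frac12$. It follows that $F(x)=H(x_1,x_2)$, where $x_1$ and $x_2$ are the points of $[0,1]$ nearest to $x$ and to $x-1$.

We first show that
$$|H(P_1,P_2)-F(x)|\le2G(\tfrac14).\tag{9}$$
The array is $W$-sorted. So the number of small keys in positions greater than $p$ is $\theta-p$ if $p\le\theta-W$, and is $0$ if $p\ge\theta+W$. Recall that $W=m/8$. There are four cases.

- If $x$ is not within $\frac18$ of $0$, $1$ or $2$, then $(P_1,P_2)=(x_1,x_2)$.
- If $|x|\le\frac18$, then $P_1\le\frac14$ and $P_2=0$. Both $H(P_1,P_2)$ and $F(x)$ lie in $[0,G(\frac14)]$.
- The case $|x-2|\le\frac18$ is symmetric to the previous one.
- If $|x-1|\le\frac18$, then $P_1\ge\frac34$, $P_2\le\frac14$ and $P_1+P_2=x$. Hence $H(P_1,P_2)=x-\frac12+G(1-P_1)-G(P_2)$, which is within $G(\frac14)$ of $x-\frac12$. The same holds for $F(x)$.

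This proves (9). By Hoeffding's inequality, $G(\frac14)\le e^{-k/4}\le\eta/8$.

Next let $p_1$ and $p_2$ be the fractions of small keys in $B_a$ and $B_{a+S}$. Each $p_i$ is an average of $g$ independent indicators and has mean $P_i$. So $|p_i-P_i|\le\eta/8$, except with probability $2e^{-\eta^2g/32}$.

Now fix the coloring. Sampling $2k$ keys of a block with and without replacement gives laws at total variation distance at most $4k^2/g\le\eta/16$. So the expected number of small keys that $B_a$ sends to the cell is within $\eta g/16$ of $gG(p_1)$. The expected number that $B_{a+S}$ sends is within $\eta g/16$ of $g(p_2-G(p_2))$.

Each of these numbers is a function of a uniform permutation of $g$ objects, and changes by at most $1$ under a transposition. By Azuma's inequality [12], such a function deviates from its mean by more than $r$ with probability at most $2e^{-r^2/(2g)}$. We take $r=\eta g/16$.

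The errors add up to less than $\eta$. Since $\eta^2g\ge2^{2L}$ and $\log K=o(L)$, the exceptional probabilities add up to at most $Ce^{-K}$. ∎

## Appendix B: Auxiliary Lemmas

**Lemma 9.** Let $\alpha=0.707$ and $\lambda=2^{-0.2935}$. For $x,y\in[0,1]$,
$$u(xy)^\alpha+u(x+y-xy)^\alpha\ge\lambda\big(u(x)^\alpha+u(y)^\alpha\big).$$

*Proof.* For $z\in[0,\frac12]$ put $A=z(1+z)$ and $B=(1-z)(2-z)$. We first show that
$$A^\alpha+B^\alpha\ge2\lambda.\tag{10}$$
Let $d=1-2z$, and expand $((1-d)(1-d/3))^\alpha=\sum_ic_id^i$. Then $A^\alpha+B^\alpha=2(\frac34)^\alpha\sum_ic_{2i}d^{2i}$. Differentiating the expansion gives
$$3(i+1)c_{i+1}=4(i-\alpha)c_i-(i-1-2\alpha)c_{i-1}.$$
From this, $c_3=-0.0137\ldots$ and $c_4=-0.0130\ldots$. If $i\ge4$ and $c_i\le c_{i-1}/2<0$, the recurrence gives $c_{i+1}\le\frac23c_i$. So $c_i<0$ for all $i\ge3$. Hence $A^\alpha+B^\alpha$ is a concave function of $d^2$, and it is at least $\min\{2(\frac34)^\alpha,2^\alpha\}\ge2\lambda$. This proves (10).

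Now let $a=u(x)$, $b=u(y)$, $a'=u(xy)$ and $b'=u(x+y-xy)$. We may assume $a+b>0$. Direct expansion gives
$$a'+b'=a+b-2ab,\qquad a'b'=ab\big(a+b+ab+(x-y)^2\big).$$
Choose $z$ with $u(z)=2ab/(a+b)$, which is possible because this number is at most $\frac14$. The numbers $2a'/(a+b)$ and $2b'/(a+b)$ have sum $2-2u(z)=A+B$. Their product is at least $u(z)(2+u(z))=AB$. So they lie between $A$ and $B$. By concavity and (10),
$$a'^\alpha+b'^\alpha\ge2\lambda\Big(\frac{a+b}2\Big)^\alpha\ge\lambda(a^\alpha+b^\alpha).\qquad∎$$

**Lemma 10.** (a) Suppose that $n$ wires carry the keys $1,\dots,n$, and that each wire has a known interval of length at most $W$ that contains its key. Ordering the wires by the left endpoints of their intervals gives a $W$-sorted array.

(b) There is a network of depth $O(\log^2W)$ that sorts every $W$-sorted array.

*Proof.* (a) Each left endpoint is at most its key and at least its key minus $W$. Hence the $i$-th smallest left endpoint lies in $[i-W,i]$. The key of that wire then lies in $[i-W,i+W]$.

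(b) Sort consecutive blocks of length $4W$ with Batcher's network. Then do the same with the blocks shifted by $2W$.

Fix a threshold $\theta$. Keys at most $\theta$ and keys greater than $\theta$ can be mixed only in the positions $(\theta-W,\theta+W]$, and sorting blocks preserves this property. This window lies inside a single block in at least one of the two passes. After that pass the two kinds of keys are separated, and they remain so. Since $\theta$ is arbitrary, the output is sorted. ∎
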